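\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathbb{R}_{\max}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Least squares approximation in max-plus semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to two units in the exponent, how many canonical projections
are needed to solve a least squares problem within a factor $1+\eps$ over a
max-plus semimodule of tropical rank $r$. A short random sequence of
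projections succeeds with probability of order at least $(1+1/\eps)^{-(r+1)}$,
for every $\eps>0$ and every $\ell_p$ norm, whereas any algorithm using the
projector as an oracle needs of order $(1+1/\eps)^{r-1}$ calls. As a
consequence, we obtain approximation schemes for max-plus linear regression
and for regression by tropical hyperplanes.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Rm$ is the \emph{max-plus semiring}, that is, the set
$\R\cup\{-\infty\}$ with $\max$ as sum and $+$ as product. A
\emph{subsemimodule} of $\Rm^n$ is a nonempty set $V$ stable under the
entrywise maximum and under the maps $v\mapsto v+\lambda$, which add
$\lambda\in\Rm$ to all the entries. It is \emph{b-complete} when it contains
the supremum of each of its subsets that is bounded above. Writing
$(Az)_i=\max_l(A_{il}+z_l)$, the two basic examples are
\begin{equation}\label{e-two}
\{Az\mid z\in\Rm^k\}\qquad\text{and}\qquad\{v\in\Rm^n\mid Av\geq Bv\}.
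\end{equation}
If $V$ is b-complete, every $u\in\Rm^n$ has a greatest minorant in $V$, its
\emph{canonical projection}
\[
P_V(u):=\max\{v\in V\mid v\leq u\}.
\]
Cohen, Gaubert and Quadrat \cite{CGQ} showed that $P_V(x)$ is a nearest point
to $x$ in $V$ for Hilbert's projective distance, given on finite vectors by
\[
d(x,y):=\max_{i\in[n]}(x_i-y_i)-\min_{i\in[n]}(x_i-y_i),
\qquad [n]:=\{1,\dots,n\}.
\]
Akian, Gaubert, Ni\c{t}ic\u{a} and Singer \cite{AGNS} developed the theory of
best approximation for this distance, and computed $P_V$ for the second
semimodule in \eqref{e-two} by cyclic projections, in pseudo-polynomial time.
Their paper ends on the question of polynomial time solvability of mean payoff
games. This was settled in 2026 by OpenAI \cite{OAI} (see also
\cite{LXF,Co}), so $P_V$ can now be computed in polynomial time in both cases
of \eqref{e-two}.

Hilbert's distance sees only the two extreme residuals. When $x$ consists of
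measurements, one rather wants to minimize a sum of errors. For
$1\leq p<\infty$ and $x\in\R^n$, we set
\[
e_p(x,V):=\inf_{v\in V}\|v-x\|_p^p ,
\]
and we call $v\in V$ a \emph{$(1+\eps)$-best approximation} of $x$ if
$\|v-x\|_p^p\leq(1+\eps)e_p(x,V)$. The number $\eps>0$ need not be small. This
problem is not convex. For $p=2$ and the first semimodule in \eqref{e-two},
Hook \cite{Ho} gave an exact algorithm, exponential in the worst case, and
proved that even recognizing a local minimum is NP-hard. A translate of
$P_V(x)$ is an $n$-best approximation, and this factor has the right order
already in tropical rank two (Example~\ref{ex-bad}). We know of no better
general guarantee in the max-plus literature.

In this paper we show that the problem is solved by canonical projections of
randomly lowered vectors, and that the number of projections needed is
governed by the tropical rank $r$ of $V$. Namely,
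\begin{equation}\label{e-upper}
O\big((1+1/\eps)^{r+1}\,r\log(2n+n/\eps)\big)
\end{equation}
projections suffice to find a $(1+\eps)$-best approximation with probability
$1/2$, while every randomized algorithm which knows $V$ only through $P_V$
needs at least
\begin{equation}\label{e-lower}
\tfrac14(1+1/\eps)^{r-1}-1
\end{equation}
of them in the worst case. Thus there is an approximation scheme whose
dependence on $n$ is nearly linear for a fixed number of generators. At the
other end of the scale, polynomially many projections achieve the factor
$1+r/\log n$, and in general they cannot achieve a factor of smaller order.

The method has classical ancestors. To minimize the number of violated linear
equations, one guesses a basis among the equations satisfied by an optimum.
This is information set decoding \cite{Pr}, random sample consensus \cite{FB},
and the approximation algorithm of Berman and Karpinski \cite{BK}. For linear
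inequalities in fixed dimension $r$, Aronov and Har-Peled \cite{AH} obtained a
factor $1+\eps$ by sampling, with an overhead $(\eps^{-2}\log n)^{r+1}$. We
also use the sampling lemma \cite{GW}, backwards analysis \cite{Se}, and the
idea, due to Clarkson and Shor \cite{CS}, that a small basis survives random
thinning. The new points are the treatment of arbitrary sizes of errors by
one-sided cuts, the role of the tropical rank, and an estimate for a stopping
time (Proposition~\ref{p-thin}) which gives the exact base $1+1/\eps$.

The paper is organized in the following way.

Section~\ref{s2} introduces a class of losses containing $\|v-x\|_p^p$, recalls
the tropical rank, and extracts a starting point from the best approximation
in Hilbert's distance.

In Section~\ref{s3} we show that a canonical projection is determined by at
most $r$ of the upper bounds which define it.

In Section~\ref{s4} we describe the random projection algorithm and prove the
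main result, Theorem~\ref{t-main}, on its probability of success.

In Section~\ref{s5} we bound the length of a run, and deduce \eqref{e-upper}
and the running times for the semimodules \eqref{e-two}.

In Section~\ref{s6} we prove \eqref{e-lower}. We also show that, under the
randomized exponential time hypothesis, an exponent linear in the number of
generators is necessary even when these are given explicitly.

Finally, Section~\ref{s7} concerns the best approximation of a set of points by
a tropical hyperplane. Akian, Gaubert, Qi and Saadi \cite{AGQS} solved this
problem for the maximum of the distances. We give an approximation scheme for
the sum of their $p$th powers. For $p=1$ this is the criterion of tropical
principal component analysis \cite{YZZ}.

Two limitations should be stated. We do not close the gap between the
exponents $r-1$ and $r+1$, which for fixed $\eps$ is a constant factor. Nor do
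we lower the cost of one projection onto $\{v\mid Av\geq Bv\}$, for which the
known polynomial bounds have a high degree.

\section{Notation and background}\label{s2}

In Sections~\ref{s2}--\ref{s5}, $V$ is a b-complete subsemimodule of $\Rm^n$
and $x\in\R^n$. The map $P_V$ is order preserving and commutes with the
addition of constants. Given $\eps>0$, we always write
\[
q:=\frac{\eps}{1+\eps},\qquad\text{so that}\qquad \frac1q=1+\frac1\eps .
\]

\subsection{Losses and cuts}

\begin{definition}
A \emph{loss centred at $x$} is a function $\Phi(v)=\sum_{i}\varphi_i(v_i)$,
where each $\varphi_i:\Rm\to[0,+\infty]$ vanishes at $x_i$, is nonincreasing
on $[-\infty,x_i]$, and is finite, nondecreasing and left-continuous on
$[x_i,+\infty)$. We denote by $\Phi^+(v)$ the sum of the terms for which
$v_i>x_i$.
\end{definition}

Besides $\|v-x\|_p^p$, this covers weighted, truncated and asymmetric errors,
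and the number of indices $i$ such that $v_i\neq x_i$.

A \emph{cut} is a pair $(i,t)$ with $i\in[n]$ and $x_i\leq t<+\infty$. A vector
$v$ \emph{satisfies} this cut if $v_i\leq t$, and \emph{violates} it otherwise.
Let $U(v)$ be the set of cuts violated by $v$. We attach to $\Phi$ the
Lebesgue--Stieltjes measure $\mu$ on cuts defined by
$\mu(\{i\}\times[x_i,t))=\varphi_i(t)$ for $t\geq x_i$. Then
$\Phi^+(v)=\mu(U(v))$. Since $\Phi-\Phi^+$ is nonincreasing, we have
\begin{equation}\label{e-compare}
v^*\leq v\ \Longrightarrow\
\Phi(v)\leq\Phi(v^*)+\mu\big(U(v)\setminus U(v^*)\big).
\end{equation}

\subsection{Tropical rank}

An $s\times s$ matrix $M$ over $\Rm$ is \emph{tropically nonsingular} if the
maximum of $\sum_aM_{a\sigma(a)}$ over all permutations $\sigma$ is finite and
attained only once. The \emph{tropical rank} of $V$ is the largest $s$ for
which there are $w^1,\dots,w^s\in V$ and $i_1,\dots,i_s\in[n]$ such that the
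matrix $M_{ab}=w^b_{i_a}$ is tropically nonsingular (see \cite{DSS}). It is at
most $n$. Upper bounds $r$ on the rank are always taken in $[n]$. We need two
known estimates.

\begin{lemma}\label{l-rank}
\emph{a)} If $V=\{Az\mid z\in\Rm^k\}$, then $V$ has tropical rank at most $k$.

\emph{b)} If no vector of $V$ has more than $r$ distinct finite entries, then
$V$ has tropical rank at most $r$.
\end{lemma}

\begin{proof}
Take $M$ as above, numbered so that the identity is the optimal permutation.

a) Write $w^b=Az^b$. If $s>k$, then the maxima defining two diagonal entries
$M_{aa}$ and $M_{bb}$ are attained at the same column $l$ of $A$. Hence
\[
M_{ab}+M_{ba}\geq A_{i_al}+z^b_l+A_{i_bl}+z^a_l=M_{aa}+M_{bb},
\]
which contradicts the uniqueness of the optimal permutation.

b) Give each arc $(a,b)$ with $a\neq b$ the weight $M_{ab}-M_{aa}$. All cycles
have negative weight, so there are real potentials $\lambda_a$ with
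$M_{ab}+\lambda_b<M_{aa}+\lambda_a$ for $a\neq b$. After a small perturbation
of these potentials, the numbers $M_{aa}+\lambda_a$ are distinct. They are
entries of $\max_b(w^b+\lambda_b)\in V$, whence $s\leq r$.
\end{proof}

\subsection{A starting point given by Hilbert's distance}

The vector $P_V(x)$ is finite if and only if $V$ contains a finite vector;
otherwise $e_p(x,V)=+\infty$. If $P_V(x)=x$, then $e_p(x,V)=0$. One projection
detects these two trivial cases, and we exclude them when we discuss $\ell_p$
norms. Then $P_V$ is nonexpansive on $\R^n$ for the sup-norm. Its fixed point
set $V\cap\R^n$ is therefore closed, and $e_p(x,V)$ is attained.

\begin{lemma}\label{l-start}
Let $\Delta:=d(x,P_V(x))$. Then
\[
(\Delta/2)^p\leq e_p(x,V)\leq n(\Delta/2)^p ,
\]
and every $v^*\in V$ attaining $e_p(x,V)$ satisfies
$v^*\leq P_V(x)+n^{1/p}\Delta/2$.
\end{lemma}

\begin{proof}
For finite $v$, we have $\min_{\lambda\in\R}\|v+\lambda-x\|_\infty=d(x,v)/2$.
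Since $P_V(x)$ minimizes $d(x,\cdot)$ on $V$ \cite[Theorem~18]{CGQ}, the
sup-norm distance from $x$ to $V$ is $\Delta/2$. This gives the two
inequalities. By the second one, $v^*\leq x+n^{1/p}\Delta/2$, and it remains to
apply $P_V$.
\end{proof}

\begin{example}\label{ex-bad}
Let $n=2m$ with $m\geq2$, and let $V$ consist of the vectors equal to some $a$
on the first $m$ coordinates and to some $b$ on the others. Its tropical rank
is two. Take $x=(-1,0,\dots,0,1)$. The nearest points to $x$ for $d$ are those
with $b=a+1$ finite. Their squared Euclidean distance to $x$ is at least
$(m-1)/2$, whereas that of the zero vector is $2$.
\end{example}

\section{On the cuts which determine a canonical projection}\label{s3}

Fix $v^0\in V$. For a finite set $S$ of cuts, let $v(S)$ be the greatest
element of $V$ which lies below $v^0$ and satisfies all the cuts of $S$. Thus
\begin{equation}\label{e-vS}
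v(S)=P_V(u),\qquad u_i:=\min\big(\{v^0_i\}\cup\{t\mid(i,t)\in S\}\big).
\end{equation}
We use the same notation for finite sequences of cuts. The vector $v(S)$
depends continuously on the levels $t$, so the events considered below are
measurable.

\begin{lemma}\label{l-basic}
\emph{a)} If $S\subset S'$, then $v(S')\leq v(S)$.

\emph{b)} The vector $v(S\cup\{(i,t)\})$ is the canonical projection of the
vector obtained from $v(S)$ by replacing its $i$th entry by $\min(v(S)_i,t)$.
In particular, it depends only on $v(S)$ and on $(i,t)$, and it differs from
$v(S)$ exactly when $v(S)$ violates $(i,t)$.
\end{lemma}

\begin{proof}
Both assertions follow from the fact that an element of $V$ lies below $v^0$
and satisfies $S$ if and only if it lies below $v(S)$.
\end{proof}

\begin{theorem}\label{t-basis}
If $V$ has tropical rank at most $r$, then every finite set $S$ of cuts has a
subset $S_0$ with at most $r$ elements such that $v(S')=v(S)$ whenever
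$S_0\subset S'\subset S$.
\end{theorem}

\begin{proof}
Let $S_0=\{(i_a,t_a)\mid a\in[s]\}$ be minimal for inclusion among the subsets
of $S$ with $v(S_0)=v(S)$. By Lemma~\ref{l-basic}a), it suffices to prove that
$s\leq r$. Put $w^b:=v(S_0\setminus\{(i_b,t_b)\})$. By minimality and
Lemma~\ref{l-basic}b), the vector $w^b$ violates $(i_b,t_b)$. It satisfies the
other cuts of $S_0$. Hence
\[
w^a_{i_a}>t_a\geq w^b_{i_a}\qquad\text{for all }a\neq b .
\]
In the matrix $(w^b_{i_a})$, each diagonal entry is thus finite and is the
strict maximum of its row. This matrix is tropically nonsingular, so $s\leq r$.
\end{proof}

The next corollary follows by the usual arguments of \cite{GW,Se}.

\begin{corollary}\label{c-sample}
Let $V$ have tropical rank at most $r$, and let $\omega_1,\omega_2,\dots$ be
independent random cuts with a common law $\nu$. Let $X_j$ be the indicator of
the event that $v(\omega_1,\dots,\omega_{j-1})$ violates $\omega_j$. Then
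\begin{align}
\E\,\nu\big(U(v(\omega_1,\dots,\omega_j))\big)&\leq\frac r{j+1},
\label{e-mean}\\
\E\,2^{X_1+\dots+X_N}&\leq(N+1)^r.\label{e-moment}
\end{align}
\end{corollary}

\begin{proof}
By Theorem~\ref{t-basis}, at most $r$ of the first $j$ terms have the property
that their deletion changes $v(\omega_1,\dots,\omega_j)$. We have $X_j=1$
exactly when the $j$th term is one of them. Condition on the multiset of the
first $j$ terms and on all the later terms. This fixes $X_{j+1},X_{j+2},\dots$,
and leaves the order of the first $j$ terms uniformly distributed. So the
conditional probability that $X_j=1$ is at most $r/j$.

The left-hand side of \eqref{e-mean} is $\E X_{j+1}$, which gives the first
bound. Integrating out $X_1,X_2,\dots$ in turn, we bound the left-hand side of
\eqref{e-moment} by
$\prod_{j\leq N}(1+r/j)\leq\prod_{j\leq N}(1+1/j)^r=(N+1)^r$.
\end{proof}

\section{The random projection algorithm to minimize a loss}\label{s4}

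Let $\Phi$ be a loss centred at $x$. Starting from $v^0\in V$, the
\emph{random projection algorithm} builds a decreasing sequence in $V$ as
follows. If $\Phi^+(v^j)=0$, it stops. Otherwise it draws a cut $(i,t)$ from
the restriction of $\mu$ to $U(v^j)$, normalized to be a probability, and sets
\begin{equation}\label{e-step}
v^{j+1}:=P_V\big(v^j_1,\dots,v^j_{i-1},\,t,\,v^j_{i+1},\dots,v^j_n\big).
\end{equation}
For least squares, this means that one picks $i$ with probability proportional
to $\max(v^j_i-x_i,0)^2$, lowers the $i$th entry so that its squared error is
multiplied by a uniform random number in $[0,1]$, and projects. The rule
involves neither $\eps$, nor the rank, nor the optimal value.

\begin{theorem}\label{t-main}
Let $V$ be a b-complete subsemimodule of $\Rm^n$ of tropical rank at most $r$.
Let $v^*\in V$ satisfy $v^*\leq v^0$ and $0<\Phi(v^*)<+\infty$. Then, for every
$\eps>0$,
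\[
\Prob\big(\Phi(v^j)\leq(1+\eps)\Phi(v^*)\text{ for some }j\big)\ \geq\
\Big(\frac{\eps}{1+\eps}\Big)^{r+1}.
\]
\end{theorem}

By \eqref{e-compare}, the algorithm succeeds if the cuts satisfied by $v^*$
remove nearly all the excess loss before the first cut violated by $v^*$ is
drawn. We therefore need a lower bound on the generating function of the time
that these cuts take.

\begin{proposition}\label{p-thin}
In the situation of Corollary~\ref{c-sample}, let $\theta>0$ and
\[
H(\omega):=\min\big\{j\geq0\mid
\nu\big(U(v(\omega_1,\dots,\omega_j))\big)\leq\theta\big\}.
\]
Then $H$ is almost surely finite, and
$\E\,(1+\theta/\eps)^{-H}\geq q^{r+1}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
By \eqref{e-mean} and Markov's inequality,
$\Prob(H>j)\leq r/((j+1)\theta)$, which tends to zero. If
$\nu(U(v^0))\leq\theta$, then $H=0$ and we are done. So assume that $H\geq1$.

Let $\eta_1,\eta_2,\dots$ be independent cuts with law $\nu$. Mark each index
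with probability $q$, independently of everything else, and realize $\omega$ as
the subsequence of marked terms. Put $h:=H(\eta)$. By Theorem~\ref{t-basis},
there is a set $I\subset[h-1]$ with $|I|\leq r$ such that every subsequence of
$\eta_1,\dots,\eta_{h-1}$ which includes the indices in $I$ gives the vector
$v(\eta_1,\dots,\eta_{h-1})$. We take the first such set in a fixed order, so
that $I$ depends on $\eta$ only. The event $\mathcal E$ that all the indices in
$I\cup\{h\}$ are marked has probability at least $q^{r+1}$.

Suppose that $\mathcal E$ occurs, and that $\eta_h$ is the $j$th marked term.
By the choice of $I$, and then by Lemma~\ref{l-basic}b),
\[
v(\omega_1,\dots,\omega_{j-1})=v(\eta_1,\dots,\eta_{h-1}),\qquad
v(\omega_1,\dots,\omega_j)=v(\eta_1,\dots,\eta_h).
\]
The sets of cuts violated by these two vectors have measures $>\theta$ and
$\leq\theta$ respectively. As these sets decrease along $\omega$, it follows
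that $j=H(\omega)$. Moreover, the first vector satisfies
$\eta_1,\dots,\eta_{h-1}$. Consequently $\mathcal E$ is contained in the event
$\mathcal E'$ that no unmarked term preceding the $H(\omega)$th marked term
belongs to
\[
U_\omega:=U\big(v(\omega_1,\dots,\omega_{H(\omega)-1})\big).
\]

Now condition on $\omega$. This fixes $H(\omega)$ and $U_\omega$, and we have
$\nu(U_\omega)>\theta$. The unmarked terms in question form $H(\omega)$
independent runs, one before each marked term. A run has length $l\geq0$ with
probability $q(1-q)^l$, and its terms are independent with law $\nu$. It
therefore avoids $U_\omega$ with probability
\[
\sum_{l\geq0}q(1-q)^l\big(1-\nu(U_\omega)\big)^l
=\frac{q}{q+(1-q)\nu(U_\omega)}\leq\frac1{1+\theta/\eps},
\]
since $(1-q)/q=1/\eps$. We conclude that
\[
q^{r+1}\leq\Prob(\mathcal E)\leq\Prob(\mathcal E')
\leq\E\,(1+\theta/\eps)^{-H}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
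Call the cuts of $G:=U(v^0)\setminus U(v^*)$ \emph{good}, and put
$\ell:=\Phi(v^*)$ and $m:=\mu(G)$. If $m\leq\eps\ell$, then $v^0$ has the
required property by \eqref{e-compare}. So assume that $m>\eps\ell$, and set
\[
\theta:=\frac{\eps\ell}{m},\qquad
\gamma:=\frac{m}{m+\ell}=\frac1{1+\theta/\eps}.
\]

Let $\xi_1,\xi_2,\dots$ be independent cuts drawn from the normalized
restriction of $\mu$ to $U(v^0)$, and add them one at a time. A cut satisfied
by the current vector $v$ leaves it unchanged. The next violated cut is
distributed as the normalized restriction of $\mu$ to $U(v)$. By
Lemma~\ref{l-basic}b), the successive distinct values of
$v(\xi_1,\dots,\xi_j)$ thus have the law of the sequence \eqref{e-step}.

Let $\omega$ be the subsequence of good terms of $\xi$. Its terms are
independent with law $\nu:=\mu|_G/m$, and it is independent of the set of
positions of the good terms. Each $\xi_j$ is good with probability
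$m/(m+\Phi^+(v^*))\geq\gamma$. Let $H=H(\omega)$ be as in
Proposition~\ref{p-thin}. Then
\begin{equation}\label{e-cond}
\Prob(\xi_1,\dots,\xi_H\text{ are all good}\mid\omega)\geq\gamma^H .
\end{equation}
On this event, $v:=v(\omega_1,\dots,\omega_H)$ is one of the iterates. Since
$v^*\leq v^0$ and $v^*$ satisfies the good cuts, we have $v^*\leq v$. By
\eqref{e-compare},
\[
\Phi(v)\leq\ell+m\,\nu(U(v))\leq\ell+m\theta=(1+\eps)\ell .
\]
Finally, $\E\gamma^H\geq q^{r+1}$ by Proposition~\ref{p-thin}.
\end{proof}

\section{Further results on the random projections and applications to
$\ell_p$ approximation}\label{s5}

We first show that a run may be stopped early.

\begin{theorem}\label{t-short}
In the situation of Theorem~\ref{t-main}, suppose that
$\Phi^+(v^0)\leq\rho\,\Phi(v^*)$, where $\rho\geq1$. Put $\alpha:=q^{r+1}$,
\[
N:=\big\lceil(\rho+1)\ln(4/\alpha)\big\rceil,\qquad
J:=\big\lceil r\log_2(N+1)+\log_2(4/\alpha)\big\rceil,
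\]
so that $J=O(r\log(2\rho r/q))$. Then, with probability at least $\alpha/2$,
some $v^j$ with $j\leq J$ satisfies $\Phi(v^j)\leq(1+\eps)\Phi(v^*)$.
\end{theorem}

\begin{proof}
We keep the notation of the previous proof, and may again assume that
$m>\eps\ell$. Since $m\leq\rho\ell$, we have $\gamma\leq1-1/(\rho+1)$, whence
$\gamma^N\leq\alpha/4$. Let $X:=X_1+\dots+X_N$ be as in
Corollary~\ref{c-sample}, for the sequence $\omega$. By \eqref{e-moment},
$\Prob(X>J)\leq(N+1)^r2^{-J}\leq\alpha/4$.

If $H\leq N$, $X\leq J$ and $\xi_1,\dots,\xi_H$ are good, then the iterate
$v(\omega_1,\dots,\omega_H)$ has index at most $J$. By \eqref{e-cond}, this
happens with probability at least
\[
\E\big[\gamma^H\mathbf 1_{\{H\leq N,\ X\leq J\}}\big]
\geq\E\gamma^H-\gamma^N-\Prob(X>J)\geq\alpha/2.\qedhere
\]
\end{proof}

\begin{corollary}\label{c-lp}
Let $V$ have tropical rank at most $r$, and let $1\leq p<\infty$ and $\eps>0$.
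A $(1+\eps)$-best approximation of $x$ in $V$ can be found, with probability at
least $1/2$, using
\[
O\big((1+1/\eps)^{r+1}\,r\log(2n+n/\eps)\big)
\]
evaluations of $P_V$. The implied constant is absolute.
\end{corollary}

\begin{proof}
Take $\Phi(v)=\|v-x\|_p^p$, a minimizer $v^*$, and
$v^0:=P_V(x)+n^{1/p}\Delta/2$. By Lemma~\ref{l-start}, $v^*\leq v^0$ and
$\Phi^+(v^0)\leq n^2(\Delta/2)^p\leq n^2\Phi(v^*)$. So Theorem~\ref{t-short}
applies with $\rho=n^2$. Perform $\lceil2/\alpha\rceil$ independent runs of $J$
steps, and return the best vector encountered. The probability of failure is
at most $e^{-1}$.
\end{proof}

\begin{corollary}
Let $A$ be an $n\times k$ matrix over $\Rm$. The minimum of $\|Az-x\|_p^p$ over
$z\in\Rm^k$ can be approached within a factor $1+\eps$, with probability at
least $1/2$, in
\[
O\big((1+1/\eps)^{k+1}k^2\,n\log(2n+n/\eps)\big)
\]
operations on real numbers, counting powers and uniform draws as operations.
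\end{corollary}

\begin{proof}
We may delete the columns of $A$ with no finite entry. The projection of $u$
onto the column space is then $Az$, where $z_l$ is the minimum of $u_i-A_{il}$
over the finite entries $A_{il}$. A step \eqref{e-step} thus costs $O(nk)$
operations, and the rank is at most $k$ by Lemma~\ref{l-rank}a).
\end{proof}

The generality of the losses allows us to dispense with real arithmetic.

\begin{corollary}\label{c-bit}
Fix a positive integer $p$. Let $V$ be given in either of the forms
\eqref{e-two}, together with a bound $r$ on its tropical rank, and suppose that
$x$, $\eps$ and the finite entries of the matrices are rational. A
$(1+\eps)$-best approximation of $x$ in $V$ can be found, with probability at
least $1/2$, in an expected number of bit operations bounded by
$(1+1/\eps)^{r+1}$ times a polynomial in the length of the input. In
particular, for $n\geq2$ and every fixed $c>0$, a $(1+cr/\log n)$-best
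approximation can be found in randomized polynomial time.
\end{corollary}

\begin{proof}
First, $P_V(u)$ is computable in polynomial time for rational $u$. We have just
seen this for a column space. For a system of inequalities, it is standard
that, once denominators are cleared, the finite entries of $P_V(u)$ are
integers of polynomial length. They are found by bisection, using emptiness
tests for tropical polyhedra. Such a test reduces to a mean payoff game
\cite{AGG}, and the values of these games are computable in polynomial time
\cite{OAI}, \cite[Theorem~1]{LXF}, \cite[Theorem~1]{Co}.

Put $\eps':=\eps(r+1)/(r+2)$, so that
$(1+1/\eps')^{r+1}\leq e(1+1/\eps)^{r+1}$. Choose a rational $\beta\in(0,1]$ of
polynomial length with $(1+\eps')(1+\beta)^p\leq1+\eps$, and let
$g:=\beta\Delta/(2n)$. Define a loss by $\varphi_i(t)=(x_i-t)^p$ for
$t\leq x_i$, and $\varphi_i(t)=(g\lceil(t-x_i)/g\rceil)^p$ for $t\geq x_i$.
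Then
\[
\|v-x\|_p\leq\Phi(v)^{1/p}\leq\|v-x\|_p+\beta\Delta/2 .
\]
By Lemma~\ref{l-start}, a minimizer $v^*$ of $\|v-x\|_p$ satisfies
$(\Delta/2)^p\leq\Phi(v^*)\leq(1+\beta)^pe_p(x,V)$, and lies below
$v^0:=P_V(x)+n\Delta/2$. Moreover $\Phi^+(v^0)\leq n(n\Delta)^p$. We apply
Theorem~\ref{t-short} with $\eps'$ and $\rho=n(2n)^p$, and repeat the runs as
in Corollary~\ref{c-lp}.

The measure $\mu$ is carried by the cuts $(i,x_i+lg)$ with $l$ an integer. So,
by \eqref{e-vS}, all the iterates have polynomial length. To draw a cut
violated by $v$, put $K_i:=\lceil\max(v_i-x_i,0)/g\rceil$, choose $i$ with
probability proportional to $K_i^p$, and let $l$ be the integer part of the
$p$th root of a uniform integer in $[0,K_i^p)$. This takes expected polynomial
time. The last assertion follows from $(1+1/\eps)^{r+1}\leq e^{(r+1)/\eps}$.
\end{proof}

\section{The optimality of the number of projections}\label{s6}

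We now consider algorithms which receive $x$ and may evaluate $P_V$ at vectors
of their choice, with unlimited computation between the evaluations. The proof
of the next theorem hides one exceptional closed set in a uniform family, as in
the oracle lower bounds for matroids \cite{JK}.

\begin{theorem}\label{t-lower}
Let $1\leq p<\infty$, $r\geq2$ and $\eps>0$. Put $N:=\lceil2r^2/q\rceil$ and
$n:=N+\lceil N(pN)^p\rceil$. Suppose that a randomized algorithm makes at most
$Q$ evaluations of $P_V$ and returns a $(1+\eps)$-best approximation of $x$
with probability at least $1/2$, for every $x\in\R^n$ and every b-complete
subsemimodule $V\subset\Rm^n$ of tropical rank at most $r$. Then
\[
Q\geq\tfrac14(1+1/\eps)^{r-1}-1 .
\]
\end{theorem}

\begin{proof}
Let $x_i=0$ for $i\leq N$ and $x_i=1$ for $i>N$. Put
$m:=\lfloor(N-r)/(1+\eps)\rfloor$ and $f:=N-m$, so that
\begin{equation}\label{e-f}
2r^2\leq qN\leq f\leq qN+r+1 .
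\end{equation}
Let $\mathcal C_0$ consist of $[n]$ and of the subsets of $[N]$ with at most
$r-2$ elements. For $F\subset[N]$ with $|F|=f$, let
$\mathcal C_F:=\mathcal C_0\cup\{F\}$. Define $V_F$ as the set of $v\in\Rm^n$
whose sublevel sets $\{i\mid v_i\leq t\}$, $t\in\R$, all belong to
$\mathcal C_F$. Define $V_0\subset V_F$ likewise from $\mathcal C_0$. Both
families are closed under intersection, so $V_0$ and $V_F$ are b-complete
subsemimodules. A chain of nonempty sets of $\mathcal C_F$ has at most $r$
members. By Lemma~\ref{l-rank}b), both semimodules have tropical rank at most
$r$.

We first show that no vector of $V_0$ is a $(1+\eps)$-best approximation of $x$
in $V_F$. The vector equal to $0$ on $F$ and to $1$ elsewhere belongs to $V_F$,
so $(1+\eps)e_p(x,V_F)\leq(1+\eps)m\leq N-r$. Let $v\in V_0$ be finite, with
largest entry $c$. Then $v_i=c$ for all $i>N$ and for at least $N-r+2$ indices
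$i\leq N$. If $c<1-1/(pN)$, the former indices contribute at least $N$ to
$\|v-x\|_p^p$. Otherwise $c^p\geq1-1/N$, and the latter contribute at least
$N-r+1$. In both cases $\|v-x\|_p^p>N-r$.

Next, for $u\in\Rm^n$, let $T(u)$ be the set of indices of the $r-1$ smallest
entries of $u$, ties being broken by a fixed rule. We claim that
\begin{equation}\label{e-detect}
P_{V_F}(u)\neq P_{V_0}(u)\ \Longrightarrow\ T(u)\subset F .
\end{equation}
Indeed, if the projections differ, then $v:=P_{V_F}(u)$ is not in $V_0$, so
$F=\{i\mid v_i\leq t\}$ for some $t\in\R$. As $v\leq u$, the set
$S:=\{i\mid u_i\leq t\}$ is contained in $F$. Suppose that $|S|\leq r-2$. The
vector equal to $-\infty$ on $S$ and to $\min_{i\notin S}u_i>t$ elsewhere then
belongs to $V_0$ and lies below $u$, hence below $v$. This gives $F\subset S$,
contrary to \eqref{e-f}. So $|S|\geq r-1$, and $T(u)\subset S\subset F$.

Now fix the random choices of the algorithm, and run it on $(x,V_0)$. Consider
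its at most $Q$ queries and its output $v$. Suppose that $T(u)\not\subset F$
for each of these vectors $u$. By \eqref{e-detect}, the run on $(x,V_F)$ is the
same, and $P_{V_F}(v)=P_{V_0}(v)$. Hence either $v\notin V_F$ or $v\in V_0$,
and the algorithm fails on $(x,V_F)$.

If $F$ is chosen uniformly at random, it contains a given set of $r-1$ indices
with probability at most
\[
(f/N)^{r-1}\leq q^{r-1}\Big(1+\frac{r+1}{2r^2}\Big)^{r-1}\leq2q^{r-1},
\]
by \eqref{e-f}. Averaging over $F$ and over the random choices of the
algorithm, we get $1/2\leq2(Q+1)q^{r-1}$.
\end{proof}

\begin{remark}
For fixed $p$ and $\eps\geq1$, the dimension $n$ in Theorem~\ref{t-lower} is
polynomial in $r$, and $(1+1/\eps)^{r-1}\geq e^{(r-1)/(1+\eps)}$. So
polynomially many projections can only guarantee a factor of order at least
$r/\log n$, which is the order reached in Corollary~\ref{c-bit}.
\end{remark}

For explicit matrices we have a conditional bound. We use the following result
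of \cite{CHKX}, in its standard multipartite form. Assume that 3-SAT has no
randomized algorithm running in time subexponential in the number of
variables. Then, for any computable function $\psi$, no randomized algorithm
decides in time $\psi(k)N^{o(k)}$ whether a $k$-partite graph with $N$ vertices
has a clique of size $k$.

\begin{theorem}
Under this hypothesis, no randomized algorithm minimizes $\|Az-x\|_2^2$ within
a factor $1+\eps$ in time $\psi(k)(L/\eps)^{o(k)}$, where $k$ is the number of
columns of $A$ and $L$ is the length of the input.
\end{theorem}

\begin{proof}
Consider a $k$-partite graph with $k\geq3$, vertex set $[N]$ and edge set
$E\neq\emptyset$. Label the vertex $a$ by $s(a):=3(a+Ma^2+M^2a^3)$, where
$M:=4N^2$. The sum of the labels of three vertices determines their first three
power sums, hence the multiset of these vertices. Put
$C:=4|E|(2s(N)+1)^2$ and $K:=\binom k2$.

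Let $e$ be an edge joining a vertex $a$ of the $i$th class to a vertex $b$ of
the $j$th class, where $i<j$. Set $\delta_e:=s(a)-s(b)$, and let
$y_\delta(z):=\max(z_i-\delta,z_j)$. We create four rows of $A$ and $x$, whose
contribution to $\|Az-x\|_2^2$ is
\[
2(y_{\delta_e}+C)^2+(y_{\delta_e-1}-C)^2+(y_{\delta_e+1}-C)^2
=4C^2-2C\tau_e(z)+R_e(z).
\]
Here $R_e:=2y_{\delta_e}^2+y_{\delta_e-1}^2+y_{\delta_e+1}^2\geq0$ and
\[
\tau_e(z):=y_{\delta_e-1}+y_{\delta_e+1}-2y_{\delta_e}
=\max\big(0,\,1-|z_i-z_j-\delta_e|\big),
\]
which is read as $0$ if $z_i$ or $z_j$ is $-\infty$. For a given pair of
classes, the numbers $\delta_e$ are distinct multiples of $3$, so at most one
$\tau_e(z)$ is positive.

Suppose that $\sum_e\tau_e(z)>K-1$. Then each pair of classes $i<j$ has an edge
$e_{ij}$ with $|z_i-z_j-\delta_{e_{ij}}|<1$. For $i<j<l$, the number
$\delta_{e_{ij}}+\delta_{e_{jl}}-\delta_{e_{il}}$ is a multiple of $3$ of
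absolute value less than $3$, so it vanishes. Writing $e_{ij}=ab$, $e_{jl}=b'c$
and $e_{il}=a'c'$, we get $s(a)+s(b')+s(c')=s(a')+s(b)+s(c)$. Since the classes
are disjoint, $a=a'$, $b=b'$ and $c=c'$. Thus the edges $e_{ij}$ form a clique.

Put $Y:=4|E|C^2-2CK$. We have shown that, if there is no clique, then
$\|Az-x\|_2^2\geq Y+2C$ for all $z$. If $a_1,\dots,a_k$ is a clique, then the
vector $z_i=s(a_i)$ gives $\sum_e\tau_e=K$ and $\sum_eR_e\leq C$, so its error
is at most $Y+C\leq4|E|C^2$. An approximation with $\eps=1/(8|E|C)$
distinguishes the two cases. Both $L$ and $1/\eps$ are bounded by a fixed
polynomial in $N$, which proves the theorem.
\end{proof}

\section{The best approximation of a set of points by a tropical hyperplane}
\label{s7}

Let $k\geq2$. The tropical hyperplane $\mathcal H_z$ defined by
$z\in\Rm^k\setminus\{-\infty\}$ is the set of $y$ such that $\max_l(z_l+y_l)$
is attained at least twice. For $y\in\R^k$, the distance $d(y,\mathcal H_z)$ is
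the gap between the two largest of the numbers $z_l+y_l$ (see \cite{AGQS}).
Hence $d(y,\mathcal H_z)\leq t$ if and only if
\begin{equation}\label{e-hyp}
z_l+y_l\leq t+\max_{l'\neq l}(z_{l'}+y_{l'})\qquad\forall l\in[k],
\end{equation}
which is a system of max-plus linear inequalities in $z$.

This leads us to consider functions
$f_1,\dots,f_n:\Rm^k\setminus\{-\infty\}\to[0,+\infty]$ such that all the sets
\[
C_i(t):=\{z\mid f_i(z)\leq t\}\cup\{-\infty\},\qquad t\geq0,
\]
are b-complete subsemimodules. We wish to minimize $\Psi:=\sum_if_i$. Given
$L>0$, we now call cuts the elements of $\Omega:=[n]\times[0,L)$, and say that
$z$ satisfies $(i,t)$ if $z\in C_i(t)$. For a finite set $S$ of cuts, let
$z(S)$ be the canonical projection of the zero vector onto
\begin{equation}\label{e-zS}
\bigcap_{i\in[n]}C_i(L)\ \cap\bigcap_{(i,t)\in S}C_i(t).
\end{equation}
It is nonincreasing in $S$. It is nondecreasing in the levels $t$, hence a
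Lebesgue measurable function of them.

We use the theorem of Gondran and Minoux \cite{GoM}, also known as the max-plus
Radon theorem \cite{GM}: any $k+1$ vectors of $\Rm^k$ can be split into two
groups having a common max-plus linear combination, whose coefficients are not
all $-\infty$.

\begin{lemma}\label{l-radon}
If $z(S)\neq-\infty$, then $S$ has a subset $S_0$ with at most $k-1$ elements
such that $z(S')=z(S)$ whenever $S_0\subset S'\subset S$.
\end{lemma}

\begin{proof}
Put $z:=z(S)$, and take $S_0\subset S$ minimal with $z(S_0)=z$. For $c\in S_0$,
the vector $z^c:=z(S_0\setminus\{c\})$ satisfies $z\leq z^c\leq0$ and
$z^c\neq z$. By maximality of $z$, some entry $z_l$ is zero, and then $z^c_l=0$
for all $c$.

Suppose that $|S_0|\geq k$. Apply the above theorem to $z$ and to $k$ of the
vectors $z^c$, and let $y$ be the common combination. The entry $y_l$ is the
largest coefficient in either group. It is finite, and we may normalize it to
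be $0$, so that $y\leq0$. For each $c\in S_0$, one of the two groups does not
contain $z^c$. All the vectors of that group satisfy $c$, hence so does $y$.
Also $y\in C_i(L)$ for all $i$. It follows that $y\leq z$. But the group which
does not contain $z$ contains some $z^c$ with coefficient $0$, so $y\geq z^c$.
This is a contradiction.
\end{proof}

In this setting, a cut satisfied by $z(S)$ may be violated after other cuts are
added. So Proposition~\ref{p-thin} does not apply, and we use a cruder
thinning, at a fixed time.

\begin{theorem}\label{t-reg}
Let $z^*\neq-\infty$, and let $\Lambda,\rho$ be given real numbers with
$0<\Psi(z^*)\leq\Lambda\leq\rho\Psi(z^*)$. Put $L:=2k\Lambda$ and
$N:=\lceil4nk^2\rho/\eps\rceil$, and draw $\xi_1,\dots,\xi_N$ independently and
uniformly in $\Omega$. Then, with probability at least $q^{3(k-1)}/4$, one of
the vectors $z=z(\xi_1,\dots,\xi_j)$, $0\leq j\leq N$, satisfies
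$z\neq-\infty$ and $\Psi(z)\leq(1+\eps)\Psi(z^*)$.
\end{theorem}

\begin{proof}
The functions $f_i$ are invariant under the addition of real constants, so we
may assume that $z^*\leq0$. If $z\neq-\infty$ lies in all the $C_i(L)$, as
$z^*$ does, then the cuts which it violates have Lebesgue measure $\Psi(z)$.
Put
\[
s:=k-1,\qquad w:=\frac{\Psi(z^*)}{nL},\qquad
\theta:=\frac{\eps w}{1-w},\qquad h:=\lfloor2s/\theta\rfloor .
\]
Then $1/(2nk\rho)\leq w\leq1/(2k)$, and $h\leq N$.

Call a cut good if $z^*$ satisfies it, and let $\nu$ be the uniform law on the
good cuts. For a set $S$ of good cuts we have $z(S)\geq z^*$, so
$z(S)\neq-\infty$. Let $M(S)$ be the $\nu$-measure of the cuts violated by
$z(S)$. If $M(S)\leq\theta$, then
\[
\Psi(z(S))\leq\Psi(z^*)+nL(1-w)\theta=(1+\eps)\Psi(z^*).
\]
Extend $\xi$ to an infinite sequence, and let $\omega$ be its subsequence of
good terms. Let $H$ be the first $j$ with
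$M(\omega_1,\dots,\omega_j)\leq\theta$. As in \eqref{e-cond}, the probability
of success is at least $\E[(1-w)^H\mathbf 1_{\{H\leq h\}}]$.

To bound this expectation, realize $\omega$ as the marked subsequence of an
independent sequence $\eta$ with law $\nu$, each term being marked with
probability $q$. The proof of \eqref{e-mean}, with Lemma~\ref{l-radon} in place
of Theorem~\ref{t-basis}, gives
$\E M(\eta_1,\dots,\eta_h)\leq s/(h+1)\leq\theta/2$. So
$M(\eta_1,\dots,\eta_h)\leq\theta$ with probability at least $1/2$. Fix such an
$\eta$, and a set $I\subset[h]$ of at most $s$ indices given by
Lemma~\ref{l-radon}. If all the indices in $I$ are marked, then $H$ is at most
the number of marked indices in $[h]$. Averaging over the marks, we get
\[
\E\big[(1-w)^H\mathbf 1_{\{H\leq h\}}\big]
\geq\tfrac12\,\big(q(1-w)\big)^s(1-qw)^h .
\]
Here $(1-w)^s\geq1-sw\geq1/2$. Moreover
$\ln(1-qw)\geq-qw/(1-w)=-\theta/(1+\eps)$, so that
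$(1-qw)^h\geq e^{-2s/(1+\eps)}\geq q^{2s}$. The theorem follows.
\end{proof}

\begin{corollary}
Let $y^1,\dots,y^n\in\R^k$ and $1\leq p<\infty$. A tropical hyperplane
$\mathcal H$ minimizing $\sum_id(y^i,\mathcal H)^p$ within a factor $1+\eps$
can be found, with probability at least $1/2$, by solving the problem
$\min_{\mathcal H}\max_id(y^i,\mathcal H)$ once and computing
\[
O\big((1+1/\eps)^{3k-2}\,n^2k^2\big)
\]
canonical projections onto solution sets of $nk$ max-plus linear inequalities
in $k$ variables.
\end{corollary}

\begin{proof}
Take $f_i(z):=d(y^i,\mathcal H_z)^p$. By \eqref{e-hyp}, the set \eqref{e-zS} is
defined by $nk$ inequalities, since only the lowest level matters for each $i$.
Also, $\Psi$ is lower semicontinuous on the compact set
$\{z\in\Rm^k\mid\max_lz_l=0\}$, so it has a minimizer $z^*$.

Let $D$ be the value of the min-max problem, which reduces to a mean payoff
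game \cite{AGQS}. If $D=0$, a solution of that problem is optimal. Otherwise
$D^p\leq\Psi(z^*)\leq nD^p$, and Theorem~\ref{t-reg} applies with
$\Lambda=nD^p$ and $\rho=n$. It suffices to repeat the experiment
$\lceil4q^{-3(k-1)}\rceil$ times and to keep the best vector.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGG} M.~Akian, S.~Gaubert and A.~Guterman, Tropical polyhedra are
equivalent to mean payoff games, \emph{Internat. J. Algebra Comput.} 22 (2012).

\bibitem{AGNS} M.~Akian, S.~Gaubert, V.~Ni\c{t}ic\u{a} and I.~Singer, Best
approximation in max-plus semimodules, \emph{Linear Algebra Appl.} 435 (2011),
3261--3296; arXiv:1012.5492.

\bibitem{AGQS} M.~Akian, S.~Gaubert, Y.~Qi and O.~Saadi, Tropical linear
regression and mean payoff games: or, how to measure the distance to
equilibria, arXiv:2106.01930.

\bibitem{AH} B.~Aronov and S.~Har-Peled, On approximating the depth and related
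problems, \emph{SIAM J. Comput.} 38 (2008).

\bibitem{BK} P.~Berman and M.~Karpinski, Approximating minimum unsatisfiability
of linear equations, \emph{Proc. 13th ACM-SIAM Symposium on Discrete
Algorithms}, 2002.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj and G.~Xia, Strong computational
lower bounds via parameterized complexity, \emph{J. Comput. System Sci.} 72
(2006).

\bibitem{CS} K.~L. Clarkson and P.~W. Shor, Applications of random sampling in
computational geometry, II, \emph{Discrete Comput. Geom.} 4 (1989).

\bibitem{CGQ} G.~Cohen, S.~Gaubert and J.-P. Quadrat, Duality and separation
theorems in idempotent semimodules, \emph{Linear Algebra Appl.} 379 (2004).

\bibitem{Co} C.~Comin, Explicit strongly polynomial bounds for mean-payoff and
parity games, arXiv:2612.09645.

\bibitem{DSS} M.~Develin, F.~Santos and B.~Sturmfels, On the rank of a tropical
matrix, in \emph{Combinatorial and Computational Geometry}, MSRI Publ. 52,
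2005.

\bibitem{FB} M.~A. Fischler and R.~C. Bolles, Random sample consensus,
\emph{Comm. ACM} 24 (1981).

\bibitem{GW} B.~G\"artner and E.~Welzl, A simple sampling lemma: analysis and
applications in geometric optimization, \emph{Discrete Comput. Geom.} 25
(2001).

\bibitem{GM} S.~Gaubert and F.~Meunier, Carath\'eodory, Helly and the others in
the max-plus world, \emph{Discrete Comput. Geom.} 43 (2010).

\bibitem{GoM} M.~Gondran and M.~Minoux, Linear algebra in dioids: a survey of
recent results, \emph{Ann. Discrete Math.} 19 (1984).

\bibitem{Ho} J.~Hook, Linear regression over the max-plus semiring: algorithms
and applications, arXiv:1712.03499.

\bibitem{JK} P.~M. Jensen and B.~Korte, Complexity of matroid property
algorithms, \emph{SIAM J. Comput.} 11 (1982).

\bibitem{LXF} T.~Lu, H.~Xiao and Q.~Fang, A polynomial algorithm for stochastic
mean-payoff games with a fixed number of random positions, arXiv:2611.35463.

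\bibitem{OAI} OpenAI, preprint on strongly polynomial linear programming and
the extremal price search, 2026, Theorem~11 (as cited in \cite{Co}).

\bibitem{Pr} E.~Prange, The use of information sets in decoding cyclic codes,
\emph{IRE Trans. Inform. Theory} 8 (1962).

\bibitem{Se} R.~Seidel, Backwards analysis of randomized geometric algorithms,
in \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993.

\bibitem{YZZ} R.~Yoshida, L.~Zhang and X.~Zhang, Tropical principal component
analysis and its application to phylogenetics, arXiv:1710.02682.

\end{thebibliography}

\end{document}
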